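\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\gH}{{\mathfrak H}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Non-vanishing in the $p$-adic coupling]{A short proof of non-vanishing in the $p$-adic coupling of mock modular forms with weight two newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight two newform with integer coefficients can be recovered from a mock modular form by a $p$-adic limit, provided that its $p$-th coefficient is zero and a certain constant $\gamma\in\Q_p$ is not. Guerzhoy proved that $\gamma\neq0$ for all but finitely many such primes by means of formal groups and Dieudonn\'e modules. Tajima later approached the question through $p$-adic de Rham cohomology.

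We give a short proof which needs neither. It uses one Hecke operator, the extraction of a $p$-th root modulo $p$, and the residue theorem. It applies to every supersingular prime not dividing the level, and yields the stronger conclusion $\ord_p(\gamma)\leq0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Fix a normalized newform $g$ of weight $2$ on $\Gamma_0(N)$ with coefficients in $\Z$, and write $g$ and its Eichler integral as
\[
g=\sum_{n\geq1}b(n)q^n,\qquad \cE_g=\sum_{n\geq1}\frac{b(n)}{n}q^n .
\]
Here $q=e^{2\pi i\tau}$, and $\tau=x+iy$ lies in the upper half-plane $\gH$. Put $\|g\|^2=\int_{\Gamma_0(N)\backslash\gH}|g|^2\,dx\,dy$.

Choose a weight zero harmonic Maass form $f$ which is \emph{good} for $g$; one exists by \cite[Proposition 5.1]{BOR}. Explicitly, $f$ is a $\Gamma_0(N)$-invariant function on $\gH$, bounded at every cusp other than $\infty$, and
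\begin{equation}\label{equ_f}
f=f^+-\frac{1}{4\pi\|g\|^2}\,\overline{\cE_g},
\end{equation}
where the mock modular form $f^+\in\C\lau{q}$ is holomorphic on $\gH$ and has a rational principal part (in which we include the constant term). By \cite[Theorem 1.1]{GKO}, we may fix $\alpha\in\C$ so that
\[
\cF_\alpha:=f^+-\alpha\cE_g\in\Q\lau{q}.
\]
With $D=q\,d/dq$, we write $D\cF_\alpha=\sum d_\alpha(n)q^n$. This is a weakly holomorphic modular form of weight $2$.

Let $p\nmid N$ be a prime. For $\Phi=\sum a(n)q^n\in\Q_p\lau{q}$, set
\[
\Phi|U=\sum a(pn)q^n,\qquad \Phi|V=\sum a(n)q^{pn},
\]
and call $\Phi$ \emph{bounded} if $p^c\Phi\in\Z_p\lau{q}$ for some $c\geq0$. According to \cite[Proposition 5]{adele}, there are $\beta,\gamma\in\Q_p$ for which
\begin{equation}\label{equ_gamma}
\cF_{\alpha,\beta,\gamma}:=\cF_\alpha-\beta\cE_g-\frac{\gamma}{p}\,\cE_g|V\quad\text{is bounded.}
\end{equation}
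We quote this only to introduce $\gamma$; our arguments apply to any pair satisfying \eqref{equ_gamma}. When $b(p)=0$ the pair is unique, and $\gamma\neq0$ is the condition under which one obtains the coupling formula
\[
\lim_{m\to\infty}\frac{(D\cF_\alpha-\beta g)|U^{2m+1}}{d_\alpha(p^{2m+1})}=g
\]
(see \cite[Proposition 1]{G} and its proof).

The problem of excluding $\gamma=0$ goes back to \cite{BGK,EGO,GKO}. Ahlgren and Samart \cite{AS} solved it for $N=32$, and their method was carried over to other one-dimensional spaces of CM forms in \cite{Dicks,HJ,Tajima1}. The main theorem of Guerzhoy's paper \cite[Theorem 1]{G} states that, for every $g$ as above, $\gamma\neq0$ for all but finitely many primes $p\nmid N$ with $b(p)=0$. Its proof passes from $f^+$ to the Weierstrass $\zeta$-function. It then uses Honda's theorem and the Dieudonn\'e module of a formal group to relate $\gamma$ to a value of $E_{p+1}$, and concludes with the coprimality of $E_{p-1}$ and $E_{p+1}$ modulo $p$. Formal groups also underlie Tajima's determination of $\ord_p(\gamma)$ for CM forms \cite{Tajima2}.

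A second route was found by Tajima in \cite{Tajima3}. He proves non-vanishing for newforms with real coefficients, of higher weight as well, when $N\geq5$, $p\nmid6N$, and the classes of $g$ and $g|V$ form a basis of the $g$-part of $p$-adic de Rham cohomology. This rests on the cohomological interpretation of $\gamma$, which Candelori and Castella \cite{CC} obtained from the theory of overconvergent modular forms.

Here we work directly with \eqref{equ_gamma} and prove the following statement, which contains \cite[Theorem 1]{G}.

\begin{thm}\label{thm_main}
Let $p\nmid N$ be any prime such that $p\mid b(p)$, and let $\beta,\gamma\in\Q_p$ satisfy \eqref{equ_gamma}. Then $\ord_p(\gamma)\leq0$. In particular, $\gamma\neq0$.
\end{thm}

\begin{rem}
If $\|g\|^2$ is normalized by the index of $\Gamma_0(N)$, then $f$ and $\gamma$ are multiplied by a non-zero rational number. This shifts the bound and does not affect non-vanishing.
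\end{rem}

Two of the ideas in the proof come from earlier work on the problem. For $N=32$, Ahlgren and Samart \cite[Section 3]{AS} reach a contradiction by showing that a certain modular function would be a $p$-th power modulo $p$. They rule out its root by a filtration argument and an inspection of a basis of $M_2(32)$. Tajima \cite{Tajima3} derives his contradiction from the pairing of Bruinier and Funke \cite{BF}. What we add is an induction (Theorem \ref{thm_descent} below) which connects the $p$-th root to the pairing. It removes the need for both explicit bases and cohomology.

We also record two complements, neither of which is needed for Theorem \ref{thm_main}. The first shows that the bound is attained for all but finitely many of the primes in question.

\begin{prop}\label{prop_unit}
In the situation of Theorem \ref{thm_main}, assume that the principal part of $f^+$ is $p$-integral. Then $\gamma\in\Z_p^*$, and
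\[
\gamma\equiv d_\alpha(p)-b(p)d_\alpha(1)\pmod p .
\]
\end{prop}

The second recovers the non-vanishing assertion of \cite[Theorem 3]{G}, from which the main theorem is deduced there. Let $\Lambda$ be the lattice of periods $\cE_g(\sigma\tau)-\cE_g(\tau)$, $\sigma\in\Gamma_0(N)$, and let $\zeta(\Lambda,z)$ be its Weierstrass $\zeta$-function. The invariants $g_2(\Lambda)$ and $g_3(\Lambda)$ are rational (see \cite{Zagier}), so that $\zeta(\Lambda,\cE_g)\in\Q\lau{q}$.

\begin{prop}\label{prop_zeta}
Let $p\nmid N$ be a prime such that $p\mid b(p)$. If $\lambda,\mu\in\Q_p$ and $\zeta(\Lambda,\cE_g)-\lambda\cE_g-\frac{\mu}{p}\cE_g|V$ is bounded, then $\mu\neq0$.
\end{prop}

\begin{rem}
The other assertion of \cite[Theorem 3]{G} is that one may take $\mu=0$ at an ordinary prime. It is quoted there from \cite[Theorem 1.1(1)]{BGK}, and we do not reprove it. Nor do we revisit the evaluation of $\gamma$ for $N=32$ in \cite[Theorem 2]{G}.
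\end{rem}

Section \ref{sec_overview} derives Theorem \ref{thm_main} from Theorem \ref{thm_descent}, and Section \ref{sec_example} illustrates the argument for $N=32$. Theorem \ref{thm_descent} is proved in Section \ref{sec_descent}, and the two propositions in Section \ref{sec_props}.

\section{Overview of the proof}\label{sec_overview}

From now on, $p\nmid N$ and $p\mid b(p)$. Let $M$ be the ring of modular functions on $X_0(N)$ which have a rational $q$-expansion and no pole outside $\infty$, and put
\[
R=M\cap\Z_p\lau{q},\qquad T=V+pU-b(p).
\]
The operator $T$ preserves $\Z_p\lau{q}$. The hypothesis $p\mid b(p)$ enters only through the congruence
\begin{equation}\label{equ_frob}
\Phi|T\equiv\Phi|V\equiv\Phi^p\pmod p\qquad\text{for }\Phi\in\Z_p\lau{q},
\end{equation}
from which we will deduce the following statement.

\begin{thm}\label{thm_descent}
Let $\Phi\in\Z_p\lau{q}$ and $n\geq0$. If $\Phi|T$ is congruent modulo $p^n$ to an element of $R$, then so is $\Phi$.
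\end{thm}

To apply it we need two standard calculations, which we carry out in full.

The first is the action of $T$ (compare \cite{BOR,GKO}). The Hecke relation $b(pn)+pb(n/p)=b(p)b(n)$, in which $b(n/p)=0$ for $p\nmid n$, says that $\cE_g|T=0$. Therefore
\[
\frac1p\,\cE_g|V|T=\frac1p\bigl(\cE_g|V|T-\cE_g|T|V\bigr)=\cE_g-\cE_g|U|V=\sum_{p\nmid n}\frac{b(n)}{n}q^n .
\]
Denote the last series by $\cE_g^*$, and note that $\cE_g^*\in\Z_p\pow{q}$.

On functions, $T$ is given by the weight zero Hecke operator:
\[
(\phi|T)(\tau)=\phi(p\tau)+\sum_{k=0}^{p-1}\phi\Bigl(\frac{\tau+k}{p}\Bigr)-b(p)\phi(\tau).
\]
It therefore preserves $\Gamma_0(N)$-invariance. It also preserves the property of being bounded at all cusps other than $\infty$. Indeed, a rational number is equivalent to $\infty$ exactly when $N$ divides its denominator, and the substitutions above change denominators only by powers of $p$. As $b(p)$ is real, $T$ kills $\overline{\cE_g}$ as well as $\cE_g$, so $\cF_\alpha|T=f|T$. The left side is holomorphic with rational coefficients, while the right side is invariant and bounded at the cusps other than $\infty$. Hence
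\begin{equation}\label{equ_hecke}
M|T\subset M\qquad\text{and}\qquad h:=\cF_\alpha|T\in M,
\end{equation}
and we arrive at the identity
\begin{equation}\label{equ_key}
\cF_{\alpha,\beta,\gamma}|T=h-\gamma\,\cE_g^* .
\end{equation}

The second calculation is a special case of the pairing in \cite[Proposition 3.5]{BF}. For $\Phi=\sum a(n)q^n$, let $\langle\Phi\rangle=\sum_{n\geq1}a(-n)b(n)$ be the constant term of $\Phi g$. Then
\begin{equation}\label{equ_pairing}
\langle u\rangle=0\ \text{ for }u\in M,\qquad\text{whereas}\qquad\langle\cF_{\alpha,\beta,\gamma}\rangle=\langle f^+\rangle=1 .
\end{equation}
To see this, consider the holomorphic differential $\omega=g\,dq/q=d\cE_g$ on $X_0(N)$. The residue of $u\omega$ at its only possible pole $\infty$ is $\langle u\rangle$, which must therefore vanish. Next, $f$ is harmonic on $X_0(N)\setminus\{\infty\}$, and \eqref{equ_f} gives
\[
d(f\omega)=-\frac{\overline\omega\wedge\omega}{4\pi\|g\|^2}=-2\pi i\,\frac{|g|^2\,dx\wedge dy}{\|g\|^2}.
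\]
This form has integral $-2\pi i$. By Stokes' theorem, the same integral equals $-\lim_{\varepsilon\to0}\oint_{|q|=\varepsilon}f\omega=-2\pi i\langle f^+\rangle$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $\gamma\in p\Z_p$. Choose $c\geq0$ such that $\Phi=p^c\cF_{\alpha,\beta,\gamma}$ lies in $\Z_p\lau{q}$. By \eqref{equ_key},
\[
\Phi|T\equiv p^ch\pmod{p^{c+1}}.
\]
In particular, $p^ch\in M\cap\Z_p\lau{q}=R$. Theorem \ref{thm_descent} provides $u\in R$ with $\Phi\equiv u\pmod{p^{c+1}}$. Since $g$ has integer coefficients, \eqref{equ_pairing} yields
\[
p^c=\langle\Phi\rangle\equiv\langle u\rangle=0\pmod{p^{c+1}},
\]
a contradiction.
\end{proof}

\section{Example}\label{sec_example}

Take $N=32$, $g=\eta^2(4\tau)\eta^2(8\tau)$, and $p\equiv3\pmod4$, so that $b(p)=0$. For the harmonic Maass form of \cite{EGO} one may take $\alpha=0$, and
\[
Df^+=\sum d_0(n)q^n=-q^{-1}+2q^3+q^7-2q^{11}+\cdots .
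\]
The polar part of $f^+$ is $q^{-1}$, so the equality $\langle f^+\rangle=1$ is visible at once. The proof of Proposition \ref{prop_unit} shows that one may take $c=0$, and the argument above then reads as follows. If $p$ divided $\gamma$, the modular function $h=q^{-p}+\cdots$ would be a $p$-th power modulo $p$. Its root $q^{-1}+\cdots$ would be a function with a single simple pole on a curve of genus one, and no such function exists.

Proposition \ref{prop_unit} gives $\gamma\equiv d_0(p)\not\equiv0\pmod p$, which recovers the result $p\nmid d_0(p)$ of \cite{AS}. For $p=3,7,11$ we get $\gamma\equiv2,1,-2\pmod p$ respectively.

\section{Proof of Theorem \ref{thm_descent}}\label{sec_descent}

We use the good reduction of $X_0(N)$ at $p\nmid N$ in its classical form (\cite{Igusa}; see \cite[Chapters VI and VII]{DR}). Give $X_0(N)$ its usual $\Q$-structure, in which a function is defined over $\Q$ when its $q$-expansion is rational. Then $X_0(N)$ has a smooth projective model $X$ over $\Z_{(p)}$ with geometrically connected fibres, the cusp $\infty$ extends to a section, and $q$-expansion identifies the completion of $X$ along this section with $\Spf\Z_{(p)}\pow{q}$.

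\begin{rem}
For all but finitely many $p$, which is all that \cite[Theorem 1]{G} requires, even this citation can be avoided. It suffices to clear denominators in equations for the smooth curve $X_0(N)$ and in the function $1/j$, which is a uniformizer at $\infty$ and satisfies $\Z\pow{1/j}=\Z\pow{q}$.
\end{rem}

The section $\infty$ is an ample divisor, so its complement is an affine scheme $\Spec A$, with $A\subset\Z_{(p)}\lau{q}$ and $A[1/p]=M$. The ring $A/pA$ consists of the functions on the smooth connected curve $X_{\F_p}$ with no pole outside $\infty$, and Laurent expansion at $\infty$ embeds it into $\F_p\lau{q}$. Thus an element of $A$ whose $q$-expansion is divisible by $p$ lies in $pA$, and consequently $A=R$. The image $\overline R$ of $R$ in $\F_p\lau{q}$ is therefore the coordinate ring of $X_{\F_p}\setminus\{\infty\}$.

We claim that
\begin{equation}\label{equ_root}
\phi\in\F_p\lau{q}\ \text{ and }\ \phi^p\in\overline R\quad\Longrightarrow\quad\phi\in\overline R .
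\end{equation}
Let $K\subset\F_p\lau{q}$ be the function field of $X_{\F_p}$. Since $K$ contains a uniformizer at $\infty$, we have inclusions of fields
\[
K^p\subset K\cap\F_p\lau{q^p}\subsetneq K .
\]
As for every curve over $\F_p$, the degree $[K:K^p]$ equals $p$ (see \cite[Proposition II.2.11]{Silverman}). Hence the first inclusion is an equality. It follows that $\phi^p\in K^p$, that is, $\phi\in K$. Since $\phi^p$ has no pole outside $\infty$, neither has $\phi$. This proves \eqref{equ_root}.

\begin{proof}[Proof of Theorem \ref{thm_descent}]
We argue by induction on $n$, the case $n=0$ being trivial. Let $n\geq1$, and let $\Phi|T\equiv v\pmod{p^n}$ with $v\in R$. By \eqref{equ_frob}, $\Phi^p\equiv v\pmod p$. So \eqref{equ_root} allows us to write
\[
\Phi=u+p\Phi_1\qquad\text{with }u\in R,\ \Phi_1\in\Z_p\lau{q}.
\]
The function $v_1=(v-u|T)/p$ belongs to $M$ by \eqref{equ_hecke}, and
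\[
\Phi_1|T-v_1=\frac{\Phi|T-v}{p}\in p^{n-1}\Z_p\lau{q}.
\]
In particular, $v_1\in R$. By the induction hypothesis, $\Phi_1\equiv u_1\pmod{p^{n-1}}$ for some $u_1\in R$. Then $\Phi\equiv u+pu_1\pmod{p^n}$.
\end{proof}

The proof of Theorem \ref{thm_main} is now complete.

\section{Proofs of Propositions \ref{prop_unit} and \ref{prop_zeta}}\label{sec_props}

\begin{proof}[Proof of Proposition \ref{prop_unit}]
The principal part of $h=\cF_\alpha|T$ is $p$-integral because that of $\cF_\alpha$ is. This forces $h\in R$. Otherwise $p^kh$, for a suitable $k\geq1$, would reduce to a non-zero function on $X_{\F_p}$ with no poles and with a zero at $\infty$.

Let $c\geq0$ be minimal such that $\Phi=p^c\cF_{\alpha,\beta,\gamma}\in\Z_p\lau{q}$. Since $\cE_g^*|U=0$, we obtain from \eqref{equ_frob} and \eqref{equ_key} that
\[
\Phi=\Phi|V|U\equiv\Phi|T|U=p^c\,h|U\pmod p .
\]
Minimality now gives $c=0$, so that $h-\gamma\cE_g^*\equiv\Phi|V\pmod p$. Comparing the coefficients of $q$, we see that $\gamma$ is congruent modulo $p$ to the coefficient of $q$ in $h$. That coefficient is $d_\alpha(p)-b(p)d_\alpha(1)$ and lies in $\Z_p$. Thus $\gamma\in\Z_p$, and $\gamma$ is a unit by Theorem \ref{thm_main}.
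\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_zeta}]
Put $Z=\zeta(\Lambda,\cE_g)$. We begin by comparing $Z$ with $f^+$, as in \cite{adele,G}. The quasi-period map of $\zeta$ extends to an $\R$-linear map $\C\to\C$, so $\zeta(\Lambda,z)-\lambda_\infty z-\mu_\infty\overline z$ is $\Lambda$-periodic for some $\lambda_\infty,\mu_\infty\in\C$. Here $\mu_\infty\neq0$, because no elliptic function has just one simple pole. Substitute $z=\cE_g$ and subtract $Cf$, where $C=4\pi\|g\|^2\mu_\infty\neq0$. The antiholomorphic parts cancel, and we obtain
\begin{equation}\label{equ_compare}
Z=C\cF_\alpha+C'\cE_g+W
\end{equation}
with $C'\in\C$ and a meromorphic function $W$ on $X_0(N)$.

Such a decomposition is unique. Indeed, if $a\cF_\alpha+a'\cE_g$ is $\Gamma_0(N)$-invariant, then \eqref{equ_f} shows that $a\overline w/(4\pi\|g\|^2)+(a'-a\alpha)w=0$ for all $w\in\Lambda$, whence $a=a'=0$. Automorphisms of $\C$, acting on $q$-expansions, fix $Z$, $\cF_\alpha$ and $\cE_g$, and they preserve the function field $\C(j(\tau),j(N\tau))$ of $X_0(N)$. Hence $C,C'\in\Q$ and $W\in\Q\lau{q}$. In particular, $W=u/v$ with $u,v\in R$ and $v\neq0$.

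Next we show that $W$ is bounded. The series $DZ$ is bounded by the hypothesis of the proposition. So is $D\cF_\alpha$, being a weakly holomorphic modular form with rational coefficients. By \eqref{equ_compare}, $DW$ is bounded, and thus $W$ converges for $0<|q|_p<1$. On series with this property the Gauss norms
\[
\Bigl|\sum a(n)q^n\Bigr|_r=\max_n|a(n)|_p\,r^n,\qquad 0<r<1,
\]
are multiplicative. Therefore $|W|_r=|u|_r/|v|_r$ stays bounded as $r\to1$, which means that $W$ is bounded.

It now follows from \eqref{equ_compare} that \eqref{equ_gamma} holds with $\beta=(\lambda-C')/C$ and $\gamma=\mu/C$. Theorem \ref{thm_main} gives $\mu\neq0$.
\end{proof}

\end{document}
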